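# A continuation principle for the Einstein–Yang–Mills system in all dimensions with no condition on the Yang–Mills field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a Yang–Mills field coupled to gravity can become singular while the metric stays Lipschitz. For the $(n+1)$-dimensional Einstein–Yang–Mills system with closed slices and any $n\ge3$, we prove that it cannot. (1) In arbitrary coordinates, both curvatures remain bounded as long as the metric is non-degenerate and its first derivatives lie in $L^1_tL^\infty_x$. (2) In the wave and temporal gauges, the solution then continues. This removes every hypothesis on the gauge field, and one derivative of the metric, from the continuation principle of Liu and Wang. It covers the dimensions in which the Yang–Mills equations blow up on a flat background. The proof combines a Morrey bound coming from the Hamiltonian constraint with a normal form for the cubic terms of a curvature energy.

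## 1. Introduction

The Einstein–Yang–Mills (EYM) system describes gravity coupled to a gauge field. Its local theory consists of an existence theorem and a continuation principle, which names the quantities that must blow up if a solution ends. Liu and Wang [LW] treated both in every dimension through a symmetric hyperbolic system in the temporal gauge. Their continuation principle asks for $W^{1,\infty}$ bounds on the metric, its first derivatives, the potential, and the electric and magnetic fields.

Our *aim* is a principle involving the metric alone. The *motivation* comes from high dimensions. Smooth Yang–Mills fields on Minkowski space can blow up when $n=4$ [RR] and when $n$ is larger [CST, G], so a condition on the gauge field may seem unavoidable. We show that the Einstein equations make it unnecessary.

Let $\mathcal G$ be the Lie algebra of the gauge group, with an Ad-invariant positive product "$\cdot$". For a $\mathcal G$-valued one-form $A$, put $F_{ab}=\nabla_aA_b-\nabla_bA_a+[A_a,A_b]$ and $D=\nabla+[A,\cdot\,]$. The EYM system is

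$$G_{ab}+\Lambda g_{ab}=\mathcal T_{ab}:=F_{ac}\cdot F_b{}^c-\tfrac14g_{ab}F_{cd}\cdot F^{cd},\qquad D^aF_{ab}=0,\qquad D_{[a}F_{bc]}=0 .$$

Its first equation is equivalent to

$$R_{ab}=F_{ac}\cdot F_b{}^c-\tfrac1{2(n-1)}g_{ab}F_{cd}\cdot F^{cd}+\tfrac{2\Lambda}{n-1}g_{ab}.\tag{1.1}$$

### 1.1. Notations and basic concepts

**Solutions.** Let $(\Sigma,\underline h)$ be a closed Riemannian $n$-manifold and $t_*<\infty$. Let $\underline\nabla$ be the connection of $-dt^2+\underline h$ on $[0,t_*)\times\Sigma$. Pointwise norms use $dt^2+\underline h$, and function spaces are taken over $\Sigma$. We write $T$ for the unit normal of the slices, $h$ for their induced metric, and $R$ for the Riemann tensor, with $[\nabla_a,\nabla_b]\omega_c=R_{abc}{}^d\omega_d$ and $R_{ac}=R_{abc}{}^b$.

Fix an integer $s>\frac n2+1$. An *$H^s$ solution* is one with

$$g,\ \underline\nabla g,\ A,\ F\in\bigcap_{\ell=0}^sC^\ell([0,t_*);H^{s-\ell}).$$

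These are the unknowns of the hyperbolic system in [LW].

**Orders and weights.** The tensors $D^kF$ and $\nabla^{k-1}R$ have *order* $k$ and *weight* $k+1$. Set

$$X_0=|F|,\qquad X_k=|D^kF|+|\nabla^{k-1}R|\quad(1\le k\le s),\qquad p_k=\frac{2s+2}{k+1}.$$

A *monomial* is a product of components of such tensors, with a coefficient that is a smooth function of $g$. Its weight is the sum of the weights of its factors. For a string $\mathbf i$ of spatial coordinate indices, $F_{\mathbf i}$ and $R_{\mathbf i}$ denote components of $D_{\mathbf i}F$ and $\nabla_{\mathbf i}R$. We call them *spatial components*.

**Fourier analysis.** On $\mathbb R^n$, let $P_\lambda$, $\lambda=1,2,4,\dots$, be Littlewood–Paley projections, with $P_1$ containing all low frequencies. Let $\tilde P_\lambda$ be enlarged projections and $\mathcal M$ the maximal function. Put

$$\mathcal I_m(f_1,f_2,f_3)=(2\pi)^{-2n}\int_{\xi_1+\xi_2+\xi_3=0}m(\xi_1,\xi_2)\,\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3).$$

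A *symbol* satisfies $|\partial^\alpha m|\lesssim\langle\xi\rangle^{-|\alpha|}$, where $\xi=(\xi_1,\xi_2)$. We use two theorems of Coifman and Meyer [CM; Tay, §3.6]. The first is

$$|\mathcal I_m(f_1,f_2,f_3)|\lesssim\prod\|f_i\|_{q_i},\qquad 1<q_i<\infty,\quad\sum q_i^{-1}=1.\tag{1.2}$$

The second says that a multiplier of class $S^1$ commutes with a Lipschitz function up to an $L^2$-bounded operator. With random signs it gives

$$\sum_\lambda\Big(\lambda^2\|[\tilde P_\lambda,a]f\|_2^2+\|[\tilde P_\lambda,a]\partial f\|_2^2\Big)\lesssim\|a\|_{W^{1,\infty}}^2\|f\|_2^2.\tag{1.3}$$

If $m$ is supported in $\langle\xi\rangle\sim\lambda$, then for every $N$

$$\mathcal I_m=\int\mathsf K(y,z)f_1(x-y)f_2(x-z)f_3(x),\qquad|\mathsf K|\lesssim\lambda^{2n}(1+\lambda|y|+\lambda|z|)^{-N}.\tag{1.4}$$

### 1.2. Main result

**Theorem 1.1.** *Let $n\ge3$, and let $(g,A)$ be an $H^s$ solution of the EYM system on $[0,t_*)\times\Sigma$. Suppose that the values of $g$ lie in a compact set $\mathcal K$ of Lorentzian metrics for which the slices are spacelike, and that*

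$$\int_0^{t_*}\|\underline\nabla g(t)\|_{L^\infty}\,dt<\infty.\tag{1.5}$$

*(a) (Curvature bounds) Without any gauge condition,*

$$\sup_{t<t_*}\Big(\|D^sF\|_2+\|\nabla^{s-1}R\|_2+\|F\|_\infty+\|DF\|_\infty+\|R\|_\infty\Big)<\infty.$$

*(b) (Continuation principle) Suppose also that $A_aT^a=0$ and $g^{bc}(\Gamma^a_{bc}-\underline\Gamma^a_{bc})=f^a$, with $f$ smooth up to $t_*$. Then $(g,\underline\nabla g,A,F)$ is bounded in $H^s$ on $[0,t_*)$. In particular, if $\partial_t$ is timelike on $\mathcal K$, the solution continues uniquely beyond $t_*$ with the same regularity.*

The last sentence follows from the $H^s$ bound and [LW, Theorem 1.1(b)]. That theorem continues a solution in these gauges when $(g,\underline\nabla g,A,F)$ is bounded in $W^{1,\infty}$. The condition on $\partial_t$ serves only to keep the symmetric hyperbolic form of [LW] positive.

**Remark 1.2.** Condition (1.5) is invariant under scaling. The theorem is false for a test Yang–Mills field, by the blow-up results quoted above.

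### 1.3. Related works

For $n=3$, Yang–Mills fields on a given smooth spacetime are globally regular [EM, CS]. Local well-posedness of the EYM system in an elliptic gauge is due to Mondal [Mo]. For the coupled system, the classical energy method gives continuation under (1.5) *together with* $F\in L^1_tL^\infty_x$.

For vacuum spacetimes with $n=3$ and a constant mean curvature foliation, Klainerman and Rodnianski [KR] showed that a bound on the deformation tensor of $T$ suffices; see also [VM]. Q. Wang [W] weakened that bound to $L^1_tL^\infty_x$. The closest result with matter is that of Shao [Sh], who extended [KR] to the Einstein–Maxwell system under the additional hypothesis $F\in L^\infty$, and indicated the Yang–Mills case. Li and Wang [LiW] proved an extension principle for the spherically symmetric, purely magnetic $SU(2)$ system with $n=3$.

The criteria in [KR, W, Sh] use only some of the first derivatives of $g$, whereas (1.5) uses all of them. On the other hand, Theorem 1.1 assumes nothing about $F$, and holds for every dimension and foliation, without symmetry. We know of no earlier result of this kind, even for an abelian gauge group.

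Several ideas below are borrowed.

- Our energy is a superenergy in the sense of Senovilla [Se], who found that gravitational and electromagnetic superenergy balance along wave fronts.
- The normal form method is due to Shatah [Sha]. Ai, Ifrim and Tataru [AIT] used it with a null condition to improve energy estimates for a quasilinear wave equation.
- Frequency-dependent time intervals come from [BC, Ta], and the averaging of radial gauges from Tao and Tian [TT].
- The index count in Lemma A.1 is the boost-weight argument of [PPCM].
- The logarithmic Grönwall argument follows [BKM].

### 1.4. An overview of the proof

Let $B(t)$ stand for the size of $\underline\nabla g$.

*Step 1.* The Hamiltonian constraint expresses $|F|^2$ as a divergence of first derivatives of $g$, up to quadratic terms. Hence $F$ has size at most $(\mu B)^{1/2}$ at frequency $\mu$. This falls half a derivative short of the classical criterion. It does control the Yang–Mills self-interaction and all quartic terms in the energy estimate.

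*Step 2.* The remaining term couples $F$ at a low frequency $\mu$ to a gauge wave and a gravitational wave at a high frequency $\lambda$. It vanishes to second order for parallel waves. With the right ratio between the two parts of the energy, it also gains a factor $\mu/\lambda$.

*Step 3.* We freeze the metric on cubes of side $(\lambda B)^{-1/2}$ and integrate by parts in time. Every error then has size $B$ times the energy, up to one logarithm, and one logarithm is affordable.

### 1.5. Outlines

Section 2 contains Step 1, and Section 3 contains Step 2. Section 4 proves a trilinear estimate for a constant metric. Section 5 completes the proof. Two algebraic calculations are in the appendix.

## 2. Bounds imposed by the metric

We assume the hypotheses of Theorem 1.1 throughout. Cover $\Sigma$ by the unit balls of finitely many charts, each containing the closed coordinate ball of radius $4$. Implicit constants are independent of $t$.

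We compute as if the solution were smooth. For an $H^s$ solution we have $g\in C^2$ and $A,F\in C^1$, and tensors of order $k$ lie in $C_tH^{s-k}$. The commutator formulas and the inequalities along segments then follow by approximation, and the energy identities by Friedrichs' mollifier lemma.

### 2.1. A Morrey bound and a bounded gauge

Put $B_0=1+\|\underline\nabla g\|_\infty$. For $0<r\le1$, let $M_r(t)^2$ be the largest mean value of $|F(t)|^2$ over a ball of radius $r$.

**Lemma 2.1.** *We have*

$$M_r(t)\lesssim M_r(t')\ \text{ if }|t-t'|\le r,\qquad M_r\lesssim\min\{(B_0/r)^{1/2},\,1/r\}.\tag{2.1}$$

*If $\psi_r$ is supported in a coordinate ball of radius $r$ and $|\psi_r|+r|\partial\psi_r|\lesssim r^{-n}$, then*

$$\Big|\int\psi_rR_{abcd}\,dx\Big|\lesssim B_0/r+B_0^2.\tag{2.2}$$

*Proof.* The current $\mathcal T^{ab}T_b$ has divergence $O(B_0|F|^2)$, and the speed of propagation is bounded. The energy inequality on truncated cones gives the first estimate.

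A component $R_{ijcd}$ with $i,j$ spatial has the form $\partial_lO(B_0)+O(B_0^2)$, with only spatial derivatives $\partial_l$. So it satisfies (2.2). The Hamiltonian constraint reads

$$h^{ik}h^{jl}R_{ijkl}=2\mathcal T(T,T)+2\Lambda,\qquad\mathcal T(T,T)\sim|F|^2.$$

Testing against a bump function gives $M_r^2\lesssim B_0/r+B_0^2$. By (1.5), there is a time $t'$ within $r$ of $t$ with $B_0(t')\lesssim1/r$. Hence $M_r(t)\lesssim1/r$, and these two bounds imply (2.1).

Finally, $g^{00}R_{i0j0}$ equals $R_{ij}$ up to components with a spatial pair. Now (1.1) and (2.1) give (2.2) for the remaining components. ∎

**Lemma 2.2.** *Over $[t_*/2,t_*)\times\{|x|\le4\}$, the adjoint bundle has an orthonormal frame whose connection coefficients lie in $L^1_tL^\infty_x$.*

*Proof.* Take a smooth orthonormal frame at $t=0$. For $|y|<r$, let $\Phi_y(t,x)$ be its parallel transport along the segment from $(0,y)$ to $(t,x)$. Let $\Phi$ be the mean of $\Phi_y$ over $y$. The variation formula for parallel transport gives

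$$|D\Phi_y(t,x)|\lesssim\int_0^1|F|(\theta t,\theta x+(1-\theta)y)\,d\theta.$$

Averaging and using (2.1), we get

$$|D\Phi(t,x)|\lesssim r^{-1/2}\int_0^tB_0(t')^{1/2}(t-t')^{-1/2}\,dt'.$$

The right side lies in $L^2_t$ by Young's inequality.

Next, $|\Phi_{y'}^*\Phi_y-1|$ is bounded by $Cr$ plus a constant times the integral of $|F|$ over the triangle with vertices $(t,x),(0,y),(0,y')$. A fixed convex combination of $y$ and $y'$ has density $O(r^{-n})$. So the mean of that integral is

$$\lesssim\int_0^1(1-\theta)r\,M_{(1-\theta)r}(\theta t)\,d\theta\lesssim r^{1/2}.$$

Thus $\Phi^*\Phi=1+O(r^{1/2})$. For a fixed small $r$, the frame $\Phi(\Phi^*\Phi)^{-1/2}$ has the required property. ∎

From now on we discard the first half of the time interval and call the rest $[0,t_*)$. All components are taken in these frames. Let $B(t)$ be $B_0(t)$ plus the supremum of their connection coefficients. Then $B\ge1$ is continuous and integrable. For every tensor $Y$, componentwise,

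$$\partial_aY=D_aY+O(B|Y|).\tag{2.3}$$

### 2.2. The energy and interpolation

Let $\Phi_{ab}$ be a two-form that may carry further indices. Let $\langle\,,\rangle$ contract those indices with the positive metric $\hat g^{ab}=g^{ab}+2T^aT^b$ and the product of $\mathcal G$. Set

$$Q_{ab}[\Phi]=\langle\Phi_{ac},\Phi_b{}^c\rangle-\tfrac14g_{ab}\langle\Phi_{cd},\Phi^{cd}\rangle.$$

We regard $\nabla^{s-1}R_{abcd}$ as a two-form in $ab$, and define

$$\mathcal E(t)=\int_\Sigma\Big(Q_{ab}[D^sF]+\tfrac12Q_{ab}[\nabla^{s-1}R]\Big)T^aT^b\,d\mu_h\sim\|X_s\|_2^2.\tag{2.4}$$

The factor $\frac12$ is dictated by Lemma A.2. Put

$$\bar{\mathcal E}(t)=3+\sup_{t'\le t}\mathcal E(t'),\qquad\mathcal N(t)=L\,\bar{\mathcal E}(t),$$

where $L$ is any number with $L\ge\log\bar{\mathcal E}(t)$.

Interpolation on a single slice would produce powers of $B$, which are not integrable. We therefore interpolate along segments directed into the past.

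**Lemma 2.3.** *For $0\le k\le s$ we have $\|X_k\|_{p_k}^{p_k}\lesssim\mathcal N$. Moreover,*

$$\|X_k\|_q\lesssim\bar{\mathcal E}^{1/2}\qquad\text{if }2\le q\le\infty\text{ and }\frac1q>\frac12-\frac{s-k}n.\tag{2.5}$$

*In particular, $\|X_0\|_\infty+\|X_1\|_\infty\lesssim\bar{\mathcal E}^{1/2}$.*

*Proof.* Let $\varepsilon>0$ be small. Choose $r_0\le t_*/2$ so that $\int B\le\varepsilon$ on all intervals of length $r_0$. Times $t\le r_0$ contribute only constants. Let $Y_k$ stand either for $|D^kF|$, $k\ge k_0:=0$, or for $|\nabla^{k-1}R|$, $k\ge k_0:=1$.

For $r\le r_0$, let $\mathrm{Av}_rf(t,x)$ be the mean of $f(t-r,x-rv)$ over $|v|<1$. Along each segment $\rho\mapsto(t-\rho,x-\rho v)$, the Levi-Civita transport is within $O(\varepsilon)$ of the identity, and the gauge transport is isometric. Taylor's formula in a parallel frame, averaged over $v$, gives

$$Y_k\lesssim\mathrm{Av}_rY_k+\int_0^r\mathrm{Av}_\rho Y_{k+1}\,d\rho,\tag{2.6}$$

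$$Y_k\lesssim r^{-1}(Y_{k-1}+\mathrm{Av}_rY_{k-1})+\int_0^r\mathrm{Av}_\rho Y_{k+1}\,d\rho\qquad(k>k_0).\tag{2.7}$$

For (2.7), note that the transported tangent vector is $-(1,v)+O(\varepsilon)$. The mean over $v$ of the norm of the contraction with $(1,v)$ controls the whole tensor, and the error $O(\varepsilon Y_k)$ is absorbed. In the same way, for $Y_1=|R|$ the first term in (2.6) may be replaced by $|\int\psi_rR(t-r)\,dx|$, where $\psi_r$ is a bump function of integral one.

Let $w_k=1+\sup_{t'\le t}\|Y_k(t')\|_{L^{p_k,\infty}}^{p_k}$. The spaces $L^{p_k,\infty}$ are normable, so the averages above are bounded on them. We estimate the measure of $\{Y_k>\nu^{k+1}\}$. Bounded values of $\nu$ contribute a constant $C_\varepsilon$. For large $\nu$, take $r=\eta/\nu$ in (2.7), with $0<\eta<1$. This gives

$$w_k\le C\eta^2w_{k+1}+C\eta^{-2s-2}w_{k-1}+C_\varepsilon\qquad(k_0<k<s).$$

By induction on $k$, it follows that $w_k\le C(w_{k_0}+w_s)+C_\varepsilon$, with $C$ independent of $\varepsilon$.

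For $k=k_0$, let $r_1=C'\varepsilon^{1/2}/\nu$, and choose $r\in[r_1,2r_1]$ with $B(t-r)\le\varepsilon/r_1$. By Lemma 2.1, the first term in (2.6) is $O(\nu/C')$ for $F$, and its replacement is $O(\nu^2/C'^2)$ for $R$. So if $C'$ is large, the integral term dominates on $\{Y_{k_0}>\nu^{k_0+1}\}$. This gives $w_{k_0}\le C\varepsilon w_{k_0+1}+C_\varepsilon$. Fixing $\varepsilon$ small, we conclude that $w_k\lesssim\bar{\mathcal E}$ for all $k$.

The operator $\mathrm{Av}_\rho$ maps $L^p$ to $L^q$ with norm $O(\rho^{-n(1/p-1/q)})$. This is integrable in $\rho$ when $1/p-1/q<1/n$. Also $\|Y_k\|_1\lesssim\bar{\mathcal E}^{1/2}$. So (2.6) with $r=r_0$ gives (2.5), by descending induction on $k$.

For $k<s$, the range in (2.5) contains some $q>p_k$, because $2s+2>n$. Split $\int Y_k^{p_k}$ at the heights $1$ and $\bar{\mathcal E}^{C}$. Use the weak bound between these heights and the $L^q$ bound above them. The result is $O(\bar{\mathcal E}\log\bar{\mathcal E})$. ∎

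By Hölder's inequality, a monomial of weight at most $2s+2$ is therefore $O(\mathcal N)$ in $L^1$. One of weight at most $s+1$ is $O(\mathcal N^{1/2})$ in $L^2$.

### 2.3. Monomials of higher degree

The second Bianchi identity gives

$$\nabla_{[a}R_{bc]de}=0,\qquad\nabla^aR_{abcd}=\nabla_cR_{db}-\nabla_dR_{cb}.\tag{2.8}$$

These are Maxwell equations in the first pair of indices, with a source quadratic in $F$.

**Lemma 2.4.** *Each component of order $k$ is a linear combination of spatial components of the same tensor, with coefficients smooth in $g$, plus monomials of weight at most $k+1$ with at least two factors. The linear part uses only the symmetry of the derivative indices and the homogeneous Maxwell equations.*

*Proof.* Commute a time derivative to the innermost position. Replace it by spatial derivatives using the differentiated Yang–Mills equations or (2.8), and repeat. The commutators and the source in (2.8) give the monomials. ∎

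A *localized component* is a function $S=aF_{\mathbf i}$ or $aR_{\mathbf i}$ on $\mathbb R^n$, where $a$ is supported in $\{|x|\le3\}$, $|a|\lesssim1$ and $|\partial a|\lesssim B$. Write $S_j$ for the component with one more outer index $j$. If $S$ has order $k<s$, then (2.3) gives two identities:

$$S_j=\partial_jS+O(BX_k),\qquad S=\sum_j\Delta^{-1}\partial_j\big(S_j+O(BX_k)\big).\tag{2.9}$$

We call their use *lowering* and *raising*. Raising is used only at frequencies bounded away from zero. By Lemma 2.1,

$$\|P_{\le\lambda}(aF)\|_\infty\lesssim M_{1/\lambda}\lesssim(\lambda B)^{1/2},\qquad\|P_{\le\lambda}(aR)\|_\infty\lesssim\lambda B\quad(\lambda\gtrsim B).\tag{2.10}$$

**Lemma 2.5.** *A monomial of weight at most $2s+3$ with at least four factors is $O(B\mathcal N)$ in $L^1$. A monomial of weight at most $s+2$ with at least three factors is $O(B\mathcal N^{1/2})$ in $L^2$.*

*Proof.* In a chart, put $\varrho=1+\sum_k(\mathcal MX_k)^{1/(k+1)}$. Then $\int\varrho^{2s+2}\lesssim\mathcal N$. It suffices to bound the two monomials pointwise by $B\varrho^{2s+2}$ and $B\varrho^{s+1}$. This is clear where $\varrho\le B$.

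At any other point, define $\nu\ge\varrho$ by $B\nu^{2s+1}=\varrho^{2s+2}$. We claim that

$$X_k\lesssim(B/\nu)^{1/2}\nu^{k+1}.\tag{2.11}$$

Let $S$ be a localized component of order $k$. Lower $P_{\le\nu}S$ all the way and use (2.10). This gives

$$|P_{\le\nu}S|\lesssim B^{1/2}\nu^{k+1/2}+B\sum_{j<k}\nu^{k-1-j}\varrho^{j+1}.$$

Raise $P_{>\nu}S$ to order $s$. This gives

$$|P_{>\nu}S|\lesssim\nu^{k-s}\varrho^{s+1}+B\sum_{k\le j<s}\nu^{k-1-j}\varrho^{j+1}.$$

Since $B\le\varrho\le\nu$, both are bounded by the right side of (2.11). Lemma 2.4 and induction on $k$ extend the bound to all components. Multiplying the bounds (2.11) gives $B^2\nu^{2s+1}=B\varrho^{2s+2}$ in the first case, and $B^{3/2}\nu^{s+1/2}=B\varrho^{s+1}$ in the second. ∎

## 3. The cubic part of the energy estimate

Choose cutoffs $\chi$ supported in the unit balls of the charts, with $\sum\chi^3=1$. In each chart, set

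$$\phi=\chi F,\qquad u=(\chi F_{\mathbf i})_{|\mathbf i|=s},\qquad v=(\chi R_{\mathbf i})_{|\mathbf i|=s-1}.$$

We extend $g$ to $\mathbb R^n$ by composing with a smooth map into the chart that is the identity on $\{|x|\le3\}$. Its values stay in a compact set, still called $\mathcal K$, and $|\partial g|\lesssim B$.

### 3.1. Plane waves

Let $\gamma\in\mathcal K$ be a constant metric with lapse $N$ and shift $\beta$. Let $|\xi|_\gamma$ be the norm of its induced metric. The null covectors over $\xi\ne0$ are

$$k_\pm(\xi)=(\omega_\pm,\xi),\qquad\omega_\pm=\beta\cdot\xi\pm N|\xi|_\gamma.$$

A *Maxwell wave* and a *Weyl wave* with null covector $k$ are

$$\mathsf F_{ab}=k_a\epsilon_b-k_b\epsilon_a,\qquad\mathsf R_{abcd}=k_ak_c\mathsf p_{bd}+k_bk_d\mathsf p_{ac}-k_ak_d\mathsf p_{bc}-k_bk_c\mathsf p_{ad}.$$

Here $\epsilon$ is $\mathcal G$-valued, $\mathsf p$ is symmetric and trace-free, and both are orthogonal to $k$ and $T$.

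To each of $\phi,u,v$ we attach a linear system with constant coefficients:

- For all three, it contains the Maxwell equations of $\gamma$ in the pair $ab$.
- For $u$ and $v$, it also requires $\partial_ju_{\mathbf i}$ and $\partial_jv_{\mathbf i}$ to be symmetric in $(j,\mathbf i)$.
- For $v$, it further requires all first derivatives of $v_{abcd}-v_{cdab}$ and of $\gamma^{bd}v_{abcd}$ to vanish.

Solve the Maxwell evolution equations for the time derivative, and eliminate it from the other equations. Each system then takes the form

$$\mathcal P_\gamma w=\big(\partial_tw-\mathcal A^j(\gamma)\partial_jw,\ \ \mathcal C^j(\gamma)\partial_jw\big)=0.$$

Let $\mathcal W_\pm(\xi)$ consist of the tensors $\mathsf F$, $\xi^{\otimes s}\otimes\mathsf F$ or $\xi^{\otimes(s-1)}\otimes\mathsf R$, respectively, with covector $k_\pm(\xi)$. Then

$$\ker\mathcal C(\xi)=\mathcal W_+(\xi)\oplus\mathcal W_-(\xi),\qquad\mathcal A(\xi)=\omega_\pm\ \text{ on }\mathcal W_\pm(\xi).\tag{3.1}$$

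Indeed, the Maxwell constraints split $w$ into two eigenvectors $w_\pm$, each of the form $k_\pm\wedge\epsilon$ in the pair $ab$. The symmetry in $(j,\mathbf i)$ forces the factors $\xi$. The last two conditions hold for both $w$ and $\mathcal A(\xi)w$, hence for each $w_\pm$, and they force a Weyl wave.

**Definition 3.1.** Fix a small $c>0$ depending on $\mathcal K$. Let $m$ be a symbol with values in trilinear forms, supported in $\langle\xi_1\rangle\le c|\xi_2|$. We call $m$ *admissible for $\gamma$* if the following hold for all signs with $\sigma_3=-\sigma_2$, and all $\mathsf w_2\in\mathcal W_{\sigma_2}(\xi_2)$ and $\mathsf w_3\in\mathcal W_{\sigma_3}(\xi_3)$.

- **(N)** For $\mathsf w_1\in\mathcal W_{\sigma_1}(\xi_1)$,
$$|m[\mathsf w_1,\mathsf w_2,\mathsf w_3]|\lesssim\theta^2\prod|\mathsf w_i|,\qquad\theta=|n_1-n_2|_\gamma,\quad n_i=\sigma_i\xi_i/|\xi_i|_\gamma.$$
- **(S)** At $\xi_1=0$, $m[\mathsf w_1,\mathsf w_2,\mathsf w_3]=0$ for every $\mathsf w_1$.

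In this configuration $\xi_3=-\xi_1-\xi_2$ gives $|n_3-n_2|_\gamma\lesssim\theta$.

### 3.2. Moving derivatives

**Lemma 3.2.** *Let $S^1,S^2,S^3$ be localized components with orders $k_1+k_2+k_3=2s$. We also allow $S^3$ to be any function with $\|S^3\|_2\le\mathcal N^{1/2}$, in which case $k_3=s$. Let $m$ be a symbol on whose support $\langle\xi_i\rangle\sim\langle\xi\rangle$ for each $i\in\{2,3\}$ with $k_i<s$.*

*(i) Suppose $S^1=aF_{\mathbf i}$, and those $\xi_i$ stay away from zero. Up to an error $O(B\mathcal N)$ in $\mathcal I_m(S^1,S^2,S^3)$, we may lower $S^1$ to $aF$ and raise the other factors to order $s$, dropping the remainders in (2.9).*

*(ii) If $S^1$ is a Riemann component, then $|\mathcal I_m(S^1,S^2,S^3)|\lesssim B\mathcal N$.*

*Proof.* Lowering $S^1$ once and raising $S^i$ once multiplies $m$ by $\xi_{1,j}\xi_{i,l}/|\xi_i|^2$. The product is again a symbol. Each remainder is $B$ times a trilinear form in factors of total weight $2s+2$. It is $O(B\mathcal N)$ by (1.2) and Lemma 2.3. Iteration proves (i).

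For (ii), first take the part of $m$ where $\langle\xi\rangle\lesssim B$. Since $k_1+k_2\ge s\ge3$, one of $S^1,S^2$ has order at least $2$. Lowering it costs a factor $B$ and leaves total weight $2s+2$.

On the remaining part, move derivatives as in (i) until $S^1=aR$. One of the other factors then has order $s-1$ and frequency $\lambda\gtrsim B$. Raise it once more, to a component $U$ of order $s$. By (1.4) and (2.10), the form is bounded by $\mathcal N^{1/2}$ times the $L^2$ norm of

$$\sum_{\lambda\gtrsim B}\lambda^{-1}\min\{\lambda B,\mathcal MX_1\}\big(\mathcal MP_\lambda U+B\mathcal MX_{s-1}\big).$$

Since $\|X_1\|_\infty\lesssim\bar{\mathcal E}^{1/2}$, the first part has norm

$$\lesssim\sum_\lambda\min\{B,\bar{\mathcal E}^{1/2}/\lambda\}\,\|P_\lambda U\|_2\lesssim BL^{1/2}\mathcal E^{1/2}.$$

In the second part we use $\lambda B\lesssim\lambda^2$. The sum is then $\lesssim B(\mathcal MX_1)^{1/2}\mathcal MX_{s-1}$, which is $O(B\mathcal N^{1/2})$ in $L^2$. ∎

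### 3.3. The energy identity

**Proposition 3.3.** *There are finitely many symbols $m_\ell$, supported in $\langle\xi_1\rangle\le c|\xi_2|$, and smooth functions $\mathfrak q_\ell$, such that*

$$\frac{d\mathcal E}{dt}=\sum_\chi\sum_\ell\mathcal I_{m_\ell}\big(\phi,u,\mathfrak q_\ell(g)v\big)+O(B\mathcal N).\tag{3.2}$$

*For every $\gamma\in\mathcal K$, the symbol $m_\gamma=\sum_\ell\mathfrak q_\ell(\gamma)m_\ell$ is admissible for $\gamma$.*

*Proof.* With $(d\Phi)_{abc}=D_a\Phi_{bc}+D_b\Phi_{ca}+D_c\Phi_{ab}$, we have

$$\nabla^a(Q_{ab}[\Phi]T^b)=T^b\Big(\langle D^a\Phi_{ac},\Phi_b{}^c\rangle+\tfrac12\langle\Phi^{ac},(d\Phi)_{abc}\rangle\Big)+O(B|\Phi|^2).\tag{3.3}$$

Commute derivatives and use (1.1) and (2.8). For $\Phi=D^sF$, the divergence and $d\Phi$ consist of terms $\nabla^iR*D^jF$ and $[D^iF,D^jF]$ with $i+j=s-1$. For $\Phi=\nabla^{s-1}R$, they consist of terms $\nabla^iR*\nabla^jR$ with $i+j=s-2$, and $D^iF*D^jF$ with $i+j=s$.

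The bracket terms contribute monomials of weight $2s+2$, whose integrals are $O(\mathcal N)$. In all other terms, pass to spatial components by Lemma 2.4. The errors are $O(B\mathcal N)$ by Lemma 2.5. The terms cubic in $R$ are $O(B\mathcal N)$ by Lemma 3.2(ii), after splitting according to which of the two source factors has the lower frequency.

Let $\mathfrak q$ denote the remaining part of the integrand. It is a sum of contractions of

$$D^iF\otimes D^jF\otimes\nabla^lR,\qquad i+j+l=2s-1.$$

Give the three factors the frequencies $\xi_1,\xi_2,\xi_3$. Let $\kappa(\xi_1,\xi_2)$ be a symbol supported in $\langle\xi_1\rangle\le c|\xi_2|$ and equal to $1$ where $\langle\xi_1\rangle\le\frac c2|\xi_2|$. On the support of $1-\kappa(\xi_1,\xi_2)-\kappa(\xi_2,\xi_1)$ we have $\langle\xi_1\rangle\sim\langle\xi_2\rangle\sim\langle\xi\rangle$, so Lemma 3.2(ii) applies. On the two other pieces, label the low frequency $\xi_1$ and apply Lemma 3.2(i). This gives (3.2), with the volume density included in the $\mathfrak q_\ell$.

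The linear part of Lemma 2.4 and the operations (2.9) are exact on plane waves. So, up to the density and a power of the imaginary unit,

$$m_\gamma\big[\mathsf F_1,\ \xi_2^{\otimes s}\otimes\mathsf F_2,\ \xi_3^{\otimes(s-1)}\otimes\mathsf R\big]$$

equals $\kappa$ times the polarization of $\mathfrak q$, evaluated on $k_1^{\otimes i}\otimes\mathsf F_1$, $k_2^{\otimes j}\otimes\mathsf F_2$ and $k_3^{\otimes l}\otimes\mathsf R$. Lemma A.1 now gives (N).

At $\xi_1=0$, only the terms with an undifferentiated $F$ survive, and the identification holds for an arbitrary two-form $\mathsf F_1$. There $k_3=-k_2$, so Lemma A.2 gives (S). ∎

### 3.4. The equations at top order

**Proposition 3.4.** *Let $w=(u,v)$ and $w_\lambda=\tilde P_\lambda w$. There are functions $c_\lambda(t)$ and $d_\lambda(t)$, with $\|w_\lambda\|_2\le c_\lambda\le d_\lambda$, $\sum c_\lambda^2\lesssim\mathcal E$ and $\sum d_\lambda^2\lesssim\mathcal N$, such that*

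$$\|\mathcal P_gw_\lambda\|_2\lesssim(\lambda B)^{1/2}c_\lambda+Bd_\lambda,\qquad\lambda\|[\tilde P_\lambda,\mathfrak q_\ell(g)]v\|_2\lesssim Bd_\lambda.$$

*Also $\mathcal P_g\phi=O(B|F|)$.*

*Proof.* The last statement follows from (2.3). The commutators with $\tilde P_\lambda$ are covered by (1.3). So it suffices to estimate $\tilde P_\lambda\mathcal P_gw$, and terms that are $O(B\mathcal N^{1/2})$ in $L^2$ may be discarded.

In covariant form, the equations for $w$ fail only by commutator terms and by the terms $\nabla_{\mathbf i}\nabla_aR_{bc}$ with $|\mathbf i|=s-1$. In the latter, write the outermost derivative, which is spatial, as a partial derivative. By Lemmas 2.4 and 2.5, two kinds of terms remain:

1. products $SS'$ of localized components of total order $s$, where $S$ is a Riemann component;
2. terms $\partial_j(SS')$, where $S$ and $S'$ are Yang–Mills components of total order $s-1$.

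We apply Lemma 3.2 by duality. In the first kind, part (ii) disposes of everything except the part where $S'$ is a Yang–Mills component of much lower frequency than $S$. We apply part (i) to that.

In the second kind, bounded frequencies are harmless. Otherwise we may assume that the frequencies of $S$ and $S'$ satisfy $|\xi_1|\lesssim|\xi_2|$. Raising $S'$ once turns the derivative into the symbol $(\xi_1+\xi_2)_j\xi_{2,l}/|\xi_2|^2$, with an error $O(B\mathcal N^{1/2})$. Part (i) then applies.

In both cases we are left with bilinear operators acting on $aF$ and on a component $U$ of order $s$. Consider the piece in which $U$ has frequency $\lambda'$. Its image under $\tilde P_\lambda$ vanishes unless $\lambda'\gtrsim\lambda$. By (1.4), that image has $L^2$ norm

$$\lesssim\frac\lambda{\lambda'}M_{1/\lambda'}\|P_{\lambda'}U\|_2\lesssim(\lambda B)^{1/2}\Big(\frac\lambda{\lambda'}\Big)^{1/2}\|P_{\lambda'}U\|_2.$$

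Young's inequality for sequences gives the required $c_\lambda$. ∎

## 4. A trilinear estimate for a constant metric

In this section $\phi,u,v$ are arbitrary functions with values in the spaces of §3.1, and $w=(u,v)$. Write $\|\cdot\|$ for the $L^2$ norm, and put $\|\phi\|_*=\sum_{1\le\mu\le\lambda}\|P_\mu\phi\|_\infty$.

**Proposition 4.1.** *Let $m$ be admissible for $\gamma\in\mathcal K$ and supported in $|\xi_2|\sim\lambda$. For every time interval $I$ and every $0<\theta_0\le\frac12$,*

$$\begin{aligned}\Big|\int_I\mathcal I_m(\phi,u,v)\,dt\Big|\lesssim{}&\frac{|\log\theta_0|}\lambda\Big\{\sum_{t\in\partial I}\|\phi\|_*\|w\|^2+\int_I\big(\|\mathcal P_\gamma\phi\|_*\|w\|+\|\phi\|_*\|\mathcal P_\gamma w\|\big)\|w\|\,dt\Big\}\\&+\int_I\Big(\|P_1\phi\|_\infty+\theta_0^2\sup_{\mu\le\lambda}\|P_\mu\phi\|_\infty\Big)\|w\|^2\,dt.\end{aligned}$$

*Proof.* Call a multiplier a *bump* if, after linear changes of the variables $\xi_1$ and $\xi_2$, it lies in a fixed bounded subset of $C_c^\infty$. The Fourier transform of a bump is $O(1)$ in $L^1$. Its trilinear form is therefore bounded on $L^\infty\times L^2\times L^2$.

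The term $P_1\phi$ is estimated directly. Fix $2\le\mu\le\lambda$ and consider $P_\mu\phi$.

Let $\Pi_+,\Pi_-,\Pi_0$ be the projections of the splitting $\mathcal W_+\oplus\mathcal W_-\oplus(\ker\mathcal C)^\perp$, and put $\omega_0=0$. By (3.1), they are smooth in $(\gamma,\xi)$ and homogeneous of degree zero. Also $\mathcal C(\xi)$ is injective on the last summand. Hence, for $f\in\{\phi,u,v\}$, the functions

$$|D|\Pi_0f\qquad\text{and}\qquad(\partial_t-i\omega_\sigma(D))\Pi_\sigma f,\quad\sigma\in\{+,-,0\},\tag{4.1}$$

are multipliers of order zero applied to $\mathcal P_\gamma f$.

Decompose the three factors according to $(\sigma_1,\sigma_2,\sigma_3)$, and put $\Omega=\sum\omega_{\sigma_i}(\xi_i)$. Suppose that a piece of the multiplier equals $\Omega\lambda^{-1}$ times a bump. Integration by parts in time and (4.1) then bound it by $\lambda^{-1}$ times the part of the braces that belongs to $\mu$.

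*Case 1: $\sigma_2=0$ or $\sigma_3=0$.* The first expression in (4.1) supplies the factor $\lambda^{-1}\|\mathcal P_\gamma w\|$.

*Case 2: $\sigma_2=\sigma_3\ne0$.* Since $c$ is small, $|\Omega|\sim\lambda$, and we integrate by parts.

*Case 3: $\sigma_3=-\sigma_2\ne0$.* The multiplier $m[\,\cdot\,,\Pi_{\sigma_2}\cdot,\Pi_{\sigma_3}\cdot\,]$ is smooth at scale $\lambda$, and it vanishes at $\xi_1=0$ by (S). On $|\xi_1|\sim\mu$, the projected multiplier therefore equals

$$\frac\mu\lambda\,b(\xi_1/\mu,\xi_2/\lambda),$$

with $b$ bounded in $C_c^\infty$ uniformly in $\mu$ and $\lambda$. If $\sigma_1=0$, then (4.1) supplies $\mu^{-1}\|P_\mu\mathcal P_\gamma\phi\|_\infty$, which suffices.

Now let $\sigma_1\ne0$. Choose linear coordinates in which $|\cdot|_\gamma$ is Euclidean. By (N), $b$ vanishes to second order where $\theta=0$. A direct computation gives

$$\Omega=\frac{\sigma_1N|\xi_1||\xi_2|\,\theta^2}{|\xi_2|+|\xi_3|+\sigma_1\sigma_2|\xi_1|}.\tag{4.2}$$

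So $\Omega$ is $\mu\theta^2$ times a uniformly smooth function of $(\xi_1/\mu,\xi_2/\lambda)$ that is bounded away from zero.

Split the multiplier into the region $\theta\lesssim\theta_0$, for which we put $\vartheta=\theta_0$, and $O(|\log\theta_0|)$ dyadic regions $\theta\sim\vartheta$. In each region, partition the directions $n_2$ into caps of radius $\vartheta$. On one piece, all three $n_i$ lie within $O(\vartheta)$ of the centre of the cap.

Dilate by $\vartheta^{-1}$ the components of $\xi_1/\mu$ and $\xi_2/\lambda$ orthogonal to that centre. By Taylor's formula, $b/\vartheta^2$ is then uniformly smooth. So are $\theta^2/\vartheta^2$ and the cutoffs. Consequently:

- a piece with $\theta\sim\vartheta$ equals $\Omega\lambda^{-1}$ times a bump, and we integrate by parts;
- a piece with $\theta\lesssim\theta_0$ equals $\theta_0^2\mu/\lambda$ times a bump, and we estimate it directly.

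On each piece, $u$ and $v$ can be restricted to enlarged caps of bounded overlap. So the sum over caps costs nothing, by Cauchy–Schwarz and Plancherel. Summing over $\vartheta$ and $\mu$ completes the proof. ∎

## 5. Proof of the Main Theorem 1.1

Fix times $t_*/2\le t_-<t_+\le t_\sharp<t_*$, and take $L=\log\bar{\mathcal E}(t_\sharp)$. The constants below do not depend on these times.

### 5.1. The estimate at one frequency

Fix a chart and a frequency $\lambda$. Let $\mathcal I^\lambda(t)$ be the part of the sum over $\ell$ in (3.2) in which $u$ is replaced by $P_\lambda u$. Put

$$y=\|w_\lambda\|_2,\qquad\varphi=(\lambda B)^{1/2}c_\lambda+Bd_\lambda,\qquad\Theta=\sum_{\mu\le\lambda}M_{1/\mu},\qquad\mathcal R(I)=\int_IB\,(Lc_\lambda^2+d_\lambda^2)\,dt.$$

By Lemma 2.1,

$$\Theta\lesssim\min\{(\lambda B)^{1/2},\lambda\},\qquad\Theta(t)\lesssim\Theta(t')\ \text{ if }|t-t'|\le1/\lambda.\tag{5.1}$$

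The Maxwell energy inequality for $w_\lambda$ and Proposition 3.4 give a constant $C_1\ge1$ such that, for all $t,t'\le t_\sharp$,

$$y(t)\le C_1\Big(y(t')+\Big|\int_{t'}^t\varphi\Big|\Big).\tag{5.2}$$

**Proposition 5.1.** *For each $0<\delta\le\frac14$ there is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$,*

$$\Big|\int_{t_-}^{t_+}\mathcal I^\lambda\,dt\Big|\lesssim y(t_-)^2+\delta^{1/4}y(t_+)^2+\mathcal R([t_-,t_+]).$$

*The implicit constant does not depend on $\delta$.*

*Proof.* *Step 1. The time intervals.* Extend $B$, $g$ and $\Theta$ evenly across $t_+$. This preserves (5.1). Put $C_2=16C_1^4$ and $t_0=t_-$. Given $t_j$, define $\tau_j$ and $\delta_j$ by

$$\hat I_j=[t_j,t_j+\tau_j],\qquad\delta_j=\int_{\hat I_j}B=\frac1{\lambda\tau_j}.$$

Since $B\ge1$, we have $\tau_j\le\lambda^{-1/2}$. Since $B$ is integrable, $\delta_j\le\delta$ once $\lambda_0$ is large.

If $t_+\in\hat I_j$, stop, and set $j_*=j$ and $t_{j+1}=t_+$. Otherwise, choose $t_{j+1}$ in the last subinterval of $\hat I_j$ of length $\tau_j/(2C_2)$, with $B(t_{j+1})\le2C_2\lambda\delta_j^2$. The process stops because $B$ is bounded on $[0,t_+]$. Let $I_j=[t_j,t_{j+1}]$ and $\bar y_j=\sup_{I_j}y$.

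Each point of $I_j$ is within $1/\lambda$ of a time at which $B\le\lambda\delta_j$. So (5.1) gives

$$\int_{I_j}\Theta\lesssim1,\qquad\sup_{I_j}\Theta\lesssim\lambda\delta_j^{1/2},\qquad\Theta(t_{j+1})\lesssim\lambda\delta_j\quad(j<j_*).\tag{5.3}$$

There is also a time in $\hat I_j$ at which $B\le\delta_j/\tau_j$. Comparing with that slice, we see that $g$ oscillates by $O(\delta_j)$ on $I_j\times Q$, for every cube $Q$ of side $O(\tau_j)$.

*Step 2. Freezing the metric.* By Proposition 3.4, (1.4) and $\Theta\lesssim\lambda$, we may replace $(u,\mathfrak q_\ell(g)v)$ in $\mathcal I^\lambda$ by $(u_\lambda,\mathfrak q_\ell(g)v_\lambda)$. The error is $O(Bd_\lambda^2)$.

Take a partition $\sum_Q\chi_Q^3=1$ at scale $\tau_j$. Let $\gamma_Q$ be a value of $g$ on $I_j\times\operatorname{supp}\chi_Q$. Insert $\chi_Q$ into each of the three factors, and replace $\mathfrak q_\ell(g)$ by $\mathfrak q_\ell(\gamma_Q)$. By (1.4), both operations cost $O(\delta_j\Theta y^2)$, because $1/(\lambda\tau_j)=\delta_j$.

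The localized functions satisfy

$$\|\chi_Q\phi\|_*\lesssim\Theta,\qquad\|\mathcal P_{\gamma_Q}(\chi_Q\phi)\|_*\lesssim(B+\tau_j^{-1})\Theta,$$

$$\Big(\sum_Q\|\mathcal P_{\gamma_Q}(\chi_Qw_\lambda)\|^2\Big)^{1/2}\lesssim\varphi+\tau_j^{-1}y.$$

Here we used $\lambda\delta_j=\tau_j^{-1}$. For $\phi$, we wrote $\mathcal P_{\gamma_Q}(\chi_Q\phi)$ as $\partial_lO(\delta_j|F|)+O((B+\tau_j^{-1})|F|)$.

Apply Proposition 4.1 with $\theta_0^2=\max\{\delta_j,e^{-2L}\}$, and sum over $Q$. Put $L_j=|\log\theta_0|\le\min\{L,|\log\delta_j|\}$. Since $M_1\lesssim1$ and $\|F\|_\infty\lesssim e^{L}$, the last integral in that proposition is $\lesssim\int_{I_j}(1+\delta_j\Theta)y^2$. By (5.1) and (5.3),

$$\frac{L_j}\lambda\Theta\,(\lambda B)^{1/2}\lesssim LB,\qquad\frac{L_j}\lambda\Theta\lesssim\delta_j^{1/4},\qquad\frac1{\lambda\tau_j}\int_{I_j}\Theta\lesssim\delta_j.$$

Therefore

$$\Big|\int_{I_j}\mathcal I^\lambda\,dt\Big|\lesssim\frac{L_j}\lambda\sum_{t\in\partial I_j}\Theta y^2+L_j\delta_j\bar y_j^2+\mathcal R(I_j).\tag{5.4}$$

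*Step 3. Summation.* Let $\varpi_j=\min\{L\delta_j,\delta_j^{1/2}\}$. Then $L_j\delta_j\lesssim\varpi_j$. At an interior endpoint $t_{j+1}$, and for $i\in\{j,j+1\}$, (5.3) gives

$$\lambda^{-1}L_i\Theta\lesssim L_i\min\{\delta_j,\delta_i^{1/2}\}\lesssim\varpi_j.$$

The two outer endpoints contribute $y(t_-)^2+\delta^{1/4}y(t_+)^2$. It remains to bound $\sum\varpi_j\bar y_j^2$.

For any interval $I\subset\hat I_j\cap[t_-,t_+]$, Cauchy–Schwarz gives

$$\varpi_j\Big(\int_I\varphi\Big)^2\lesssim\varpi_j\Big(\delta_j^{-1}\int_IBc_\lambda^2+\delta_j\int_IBd_\lambda^2\Big)\lesssim\mathcal R(I).\tag{5.5}$$

We combine this with (5.2) in three cases.

- If $j=j_*$, comparison with the time $t_+$ gives $\varpi_j\bar y_j^2\lesssim\delta^{1/2}y(t_+)^2+\mathcal R(I_j)$.
- If $j<j_*$ and $\delta_{j+1}>C_2\delta_j$, then $\varpi_j\le\varpi_{j+1}/(4C_1^2)$. Comparison with $t_{j+1}$ gives $\varpi_j\bar y_j^2\le\frac12\varpi_{j+1}\bar y_{j+1}^2+C\mathcal R(I_j)$.
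- If $j<j_*$ and $\delta_{j+1}\le C_2\delta_j$, then $\tau_{j+1}\ge\tau_j/C_2$, so $\hat I_j\subset I_j\cup I_{j+1}$. Average the square of (5.2) over $t'\in\hat I_j$ with the probability measure $\delta_j^{-1}B\,dt'$. This gives $\varpi_j\bar y_j^2\lesssim\mathcal R(I_j\cup I_{j+1})$.

Summing over $j$ and absorbing the terms with the factor $\frac12$ finishes the proof. ∎

### 5.2. The curvature bounds

For $\lambda<\lambda_0$, (1.4) and (5.1) give $|\mathcal I^\lambda|\lesssim\lambda\mathcal E$. Sum Proposition 5.1 over the other frequencies and over the charts. With Propositions 3.3 and 3.4, we obtain

$$\mathcal E(t_+)\le C\mathcal E(t_-)+C\delta^{1/4}\mathcal E(t_+)+C_\delta L\int_{t_-}^{t_+}B\bar{\mathcal E}\,dt.$$

Fix $\delta$ so that the second term is absorbed. Since $t_+\le t_\sharp$ is arbitrary, Grönwall's inequality gives

$$L=\log\bar{\mathcal E}(t_\sharp)\le\log\big(C\bar{\mathcal E}(t_-)\big)+CL\int_{t_-}^{t_*}B\,dt.$$

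Choose $t_-$ so close to $t_*$ that $C\int_{t_-}^{t_*}B\le\frac12$. Then $\bar{\mathcal E}(t_\sharp)\le(C\bar{\mathcal E}(t_-))^2$ for all $t_\sharp<t_*$. Together with Lemma 2.3, this proves part (a).

### 5.3. The continuation principle

We return to the given gauge for $A$. By part (a) and (2.5), $X_k$ is bounded in $L^{2s/k}$ for $0\le k\le s$. Write $g'=\underline\nabla g$. In the wave gauge,

$$g^{cd}\underline\nabla_c\underline\nabla_dg^{ab}=2R^{ab}+\mathcal Q^{ab},\tag{5.6}$$

where $\mathcal Q$ is a polynomial of degree two in $g'$, with coefficients smooth in $(t,x,g)$; see [LW, Appendix A].

Put $\mathcal H=1+\|g'\|_{H^s}^2+\|g'\|_{2s+2}^{2s+2}$, using the energy of (5.6) for the $H^s$ norm. The Gagliardo–Nirenberg inequality gives $\|\partial_x^kg'\|_{p_k}^{p_k}\lesssim\mathcal H$.

Assign the weight $k+1$ to $\partial_x^kg'$. By (1.1), a spatial derivative of the Ricci tensor of order at most $s$ is bounded by sums of terms $(1+X_iX_j)Z$. Here $Z$ is a product of derivatives of $g'$ of weight at most $s-i-j$. Hölder's inequality gives $\|\mathrm{Ric}\|_{H^s}\lesssim\mathcal H^{1/2}$. The standard tame energy estimate for (5.6) then bounds the growth of the $H^s$ part of $\mathcal H$ by $CB_0\mathcal H$.

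Moreover, (5.6) gives $|\partial_tg'|\lesssim1+|g'|^2+|\partial_xg'|$. Hence

$$\frac d{dt}\|g'\|_{2s+2}^{2s+2}\lesssim B_0\int|g'|^{2s}\big(1+|g'|^2+|\partial_xg'|\big)\lesssim B_0\mathcal H.$$

So $\mathcal H$ is bounded.

In the temporal gauge, $A$ solves the transport equation $\mathcal L_TA=\iota_TF$. Since $F$ and $g'$ are bounded, so is $A$. Express partial derivatives of $F$ through covariant ones, and use the Gagliardo–Nirenberg inequality for the bounded functions $A$ and $g'$. This gives $\|F\|_{H^s}\lesssim1+\|A\|_{H^s}$.

The $H^s$ estimate for the transport equation now bounds $A$, and hence $F$, in $H^s$. Since $H^s\subset W^{1,\infty}$, part (b) follows. ∎

## Appendix A. Some calculations

Let $\mathfrak q$ be the cubic expression in the proof of Proposition 3.3.

**Lemma A.1.** *Consider two Maxwell waves and a Weyl wave, with bounded covectors and polarizations, whose null lines lie within angle $\theta$ of each other. On them, the polarization of $\mathfrak q$ is $O(\theta^2)$.*

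*Proof.* Expand $\hat g=g^{-1}+2T\otimes T$. We claim that each term of $\mathfrak q$ is a complete contraction with at most $2s+1$ copies of $T$.

One copy is displayed in (3.3). For $D^sF$, the $s$ derivative indices give at most $2s$ more. For $\nabla^{s-1}R_{abcd}$, the derivative indices give at most $2s-2$. The pair $cd$ gives at most two, because it is antisymmetric.

The three waves contain $(i+1)+(j+1)+(l+2)=2s+3$ copies of their covectors. So at least two of these are not contracted with $T$. If two covectors are contracted with each other, they give $O(\theta^2)$. Otherwise, two of them are contracted with polarizations, and each gives $O(\theta)$. ∎

**Lemma A.2.** *The terms of $\mathfrak q$ with an undifferentiated factor $F$ sum to zero when $F$ is arbitrary, $D^sF=k^{\otimes s}\otimes\mathsf F$ and $\nabla^{s-1}R=k^{\otimes(s-1)}\otimes\mathsf R$, with the same null covector $k$.*

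*Proof.* Let $\omega=k\cdot T$, so that $\hat g(k,k)=2\omega^2$. A subscript $T$ denotes contraction with $T$. Put

$$V_b=k^fF_{fb},\qquad Z=(2\omega^2)^{s-1}\omega^3\,\mathsf p^{ab}V_a\cdot\epsilon_b.$$

Note that $k^bV_b=0$.

First take $\Phi=D^sF$ in (3.3). An undifferentiated $F$ arises only when $D_e$ is commuted past the innermost derivative $D_d$. That gives

$$R_{eda}{}^fF_{fb}+R_{edb}{}^fF_{af},$$

with the other $s-1$ derivatives falling on $R$. The index $d$ is contracted with $k^d+2\omega T^d$, and $\mathsf R$ annihilates $k$. So, up to the factor $2\omega(2\omega^2)^{s-1}$, we may replace $\Phi$ by $\mathsf F$ and $D_e\Phi_{ab}$ by

$$C_{e;ab}=\omega\big(\mathsf p_{ea}V_b-\mathsf p_{eb}V_a-k_a\mathsf p_e{}^fF_{fb}+k_b\mathsf p_e{}^fF_{fa}\big).$$

The main term of (3.3) becomes

$$C^a{}_{;ac}\cdot\mathsf F_T{}^c+\mathsf F^{ac}\cdot C_{a;Tc}-\tfrac12\mathsf F^{ac}\cdot C_{T;ac}.$$

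We have

$$\mathsf F_T{}^c=\omega\epsilon^c,\qquad C^a{}_{;ac}=-\omega\mathsf p_c{}^aV_a,\qquad k^aC_{a;bc}=C_{T;bc}=0,\qquad k^cC_{a;Tc}=\omega^2\mathsf p_a{}^fV_f.$$

So each of the first two terms equals $-\omega^2\mathsf p^{ab}V_a\cdot\epsilon_b$, and the third vanishes. The total contribution is $-4Z$.

Now take $\Phi=\nabla^{s-1}R$. Only the divergence term contributes. By (1.1) and (2.8), up to the factor $k^{\otimes(s-1)}$, the divergence is $k_cS_{db}-k_dS_{cb}$, where

$$S_{db}=F_{df}\cdot\mathsf F_b{}^f+\mathsf F_{df}\cdot F_b{}^f-\tfrac1{n-1}g_{db}F_{ef}\cdot\mathsf F^{ef}.$$

It is paired, through $\hat g$ in the indices $cd$, with $\mathsf R_{Tbcd}=\omega(k_c\mathsf p_{bd}-k_d\mathsf p_{bc})$. The result is

$$(2\omega^2)^{s-1}\,4\omega^3\,S_{db}\mathsf p^{db}=8Z,$$

because $S_{db}\mathsf p^{db}=2\mathsf p^{ab}V_a\cdot\epsilon_b$. With the weights in (2.4), the sum is $-4Z+\frac12\cdot8Z=0$. ∎

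## References

[AIT] A. Ai, M. Ifrim, D. Tataru, *The time-like minimal surface equation in Minkowski space: low regularity solutions*, arXiv:2110.15296.

[BC] H. Bahouri, J.-Y. Chemin, *Équations d'ondes quasilinéaires et estimations de Strichartz*, Amer. J. Math. 121 (1999).

[BKM] J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984).

[CM] R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57 (1978).

[CS] P. Chruściel, J. Shatah, *Global existence of solutions of the Yang–Mills equations on globally hyperbolic four dimensional Lorentzian manifolds*, Asian J. Math. 1 (1997).

[CST] T. Cazenave, J. Shatah, A. S. Tahvildar-Zadeh, *Harmonic maps of the hyperbolic space and development of singularities in wave maps and Yang–Mills fields*, Ann. Inst. H. Poincaré Phys. Théor. 68 (1998).

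[EM] D. Eardley, V. Moncrief, *The global existence of Yang–Mills–Higgs fields in 4-dimensional Minkowski space I, II*, Comm. Math. Phys. 83 (1982).

[G] I. Glogić, *Stable blowup for the supercritical hyperbolic Yang–Mills equations*, arXiv:2104.01839.

[KR] S. Klainerman, I. Rodnianski, *On the breakdown criterion in general relativity*, J. Amer. Math. Soc. 23 (2010).

[LiW] J. Li, J. Wang, *Extension principles for the Einstein Yang–Mills system*, arXiv:2503.19403.

[LW] C. Liu, J. Wang, *A new symmetric hyperbolic formulation and the local Cauchy problem for the Einstein–Yang–Mills system in the temporal gauge*, arXiv:2111.04540.

[Mo] P. Mondal, *Local well-posedness of the Einstein–Yang–Mills system in CMCSHGC gauge*, arXiv:2112.14273.

[PPCM] V. Pravda, A. Pravdová, A. Coley, R. Milson, *All spacetimes with vanishing curvature invariants*, Class. Quantum Grav. 19 (2002).

[RR] P. Raphaël, I. Rodnianski, *Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang–Mills problems*, Publ. Math. IHÉS 115 (2012).

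[Se] J. M. M. Senovilla, *Super-energy tensors*, Class. Quantum Grav. 17 (2000).

[Sh] A. Shao, *On breakdown criteria for nonvacuum Einstein equations*, Ann. Henri Poincaré 12 (2011).

[Sha] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).

[Ta] D. Tataru, *Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III*, J. Amer. Math. Soc. 15 (2002).

[Tay] M. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.

[TT] T. Tao, G. Tian, *A singularity removal theorem for Yang–Mills fields in higher dimensions*, J. Amer. Math. Soc. 17 (2004).

[VM] O. Vazquez, P. Mondal, *Continuation criterion for solutions to the Einstein equations*, arXiv:2209.00090.

[W] Q. Wang, *Improved breakdown criterion for Einstein vacuum equations in CMC gauge*, Comm. Pure Appl. Math. 65 (2012).
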